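\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\real}{\mathbb{R}}
\newcommand{\veps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\wl}{\underline{w}}

\begin{document}

\title[Derivatives of Entropy Solutions for a Nonconvex Flux]{Newton and
Bouligand Derivatives of Entropy Solutions for a Flux with an Inflection Point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the entropy solution of a scalar conservation law whose flux has
one inflection point is directionally differentiable with respect to the
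initial value, at every bounded initial value and every time. For the primitive
of the solution, the derivative is a finite alternating composition of maxima
and minima. It is nonlinear in general. We obtain a Bouligand remainder
estimate in H\"older norms and construct a Newton derivative.
\end{abstract}

\maketitle

\section{Introduction.}

Our goal is to differentiate the entropy solution of
\begin{equation}\label{cl}
p_t+f(p)_x=0\,,\qquad p(0,\cdot)=p_0\,,
\end{equation}
with respect to $p_0$ when the flux $f$ is not convex, and to compute the
derivative. Optimality conditions and Newton methods for control and
identification problems rest on such derivatives. We treat fluxes with one
inflection point, such as $p^3/3$ or the Buckley--Leverett flux, and arbitrary
$p_0\in L^\infty(\real)$.

A perturbation displaces the shocks, so difference quotients of $p$ converge at
best as measures. We therefore work with the primitive, the viscosity solution
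$u(t,\cdot)=S_tU$ of
\begin{equation}\label{hj}
u_t+f(u_x)=0\,,\qquad u(0,\cdot)=U\,,\qquad U'=p_0\,.
\end{equation}

For convex $f$ the question is well understood. Bouchut and James \cite{BJ}
obtained the derivative as a measure, and shift differentiability was developed
by Bressan and Guerra \cite{BG} and by Ulbrich \cite{Ul}. In that case $S_t$ is
given by the Lax--Oleinik formula; see \cite{CCY} for a recent extension to
degenerate convex fluxes. The calculus of Bressan and Marson \cite{BM} applies
to systems, but to piecewise Lipschitz solutions only.

Without convexity, a shock may emit characteristics tangentially. The solution
is not Lipschitz next to such a shock, and a point may depend on a continuum of
initial points. The structure of solutions has been studied in
\cite{Ch,Da85,JS,BiM,Ma}, and Evans \cite{Ev10,Ev14} has represented solutions
of nonconvex Hamilton--Jacobi equations by means of adjoint measures. To our
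knowledge it has remained open, even for the cubic flux, whether $S_t$ has
directional derivatives at general data.

We answer this question in Theorem \ref{dd.main}, which also gives a formula
for the derivative. Example \ref{dd.ex} shows that, in contrast to the strictly
convex case, the derivative can be nonlinear in the direction on an open set of
points $(t,x)$. Bouligand and Newton differentiability are proved in Theorem
\ref{nb.main}, and Corollary \ref{nb.cl} restates the results for \eqref{cl}.
No assumption is made on the number or the nondegeneracy of the shocks.

The method is taken from Brokate's analysis of the play operator \cite{Br},
which builds on \cite{BK}. There, the operator is locally decomposed into
finitely many cumulated maxima and minima. The increment of each maximum is
enclosed between two terms, obtained from the maximizers before and after the
perturbation. Upper semicontinuity of the maximizers closes the gap, and
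dominated convergence gives the estimates in $L^q$. Here the concave and the
convex part of $f$ take the place of the plus and minus intervals of \cite{Br},
and backward characteristics take the place of the maximizers. The enclosure is
Proposition \ref{in.main}.

The characteristics we use were introduced by Dafermos \cite{Da85}, as extremal
characteristics of $BV$ solutions. We need all of them, together with estimates
which are uniform in the data, and so we derive their properties from scratch
in Sections 4 and 5. We do not treat fluxes with several inflection points, nor
functionals which depend nonlinearly on the pointwise values of $p$.

\section{Notions of solutions and derivatives.}

\begin{assumption}\label{ass}
$f\in C^2(\real)$, $f(0)=f'(0)=0$, $kf''(k)>0$ for $k\neq0$, and
$f'(k)\to\infty$ as $|k|\to\infty$.
\end{assumption}

Suppose that, on a bounded range of states, $f''$ has exactly one zero and
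changes its sign there. Then Assumption \ref{ass} is achieved by adding a
constant to $p$, passing to a moving frame, reflecting $x$ if necessary, and
changing $f$ outside that range. We impose it from now on.

We fix $M>0$ and set $\Lambda=\max_{|k|\le M}f'(k)$. Let $X_M$ be the set of
functions $U:\real\to\real$ with Lipschitz constant at most $M$. By a
\textbf{solution} we mean the viscosity solution $u$ of \eqref{hj} for some
$U\in X_M$. It is Lipschitz continuous, $S_tU\in X_M$, and $p=u_x$ is the
entropy solution of \eqref{cl}. Any two solutions satisfy
\begin{gather}
\min_{|y-x|\le\Lambda t}(\tilde U-U)(y)\le(\tilde u-u)(t,x)
\le\max_{|y-x|\le\Lambda t}(\tilde U-U)(y)\,,\label{comp}\\
\int_a^b|\tilde p-p|(t,x)\,dx\le
\int_{a-\Lambda t}^{b+\Lambda t}|\tilde U'-U'|\,dx\,.\label{lone}
\end{gather}
For these classical facts see \cite{CL,Kr,KR}.

\begin{definition}\label{def.var}
A \textbf{variation} of $U\in X_M$ in the direction $h\in C(\real)$ consists of
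sequences $\veps_n\downarrow0$ and $U_n\in X_M$ such that
$(U_n-U)/\veps_n\to h$ locally uniformly. With the corresponding solutions
$u_n$ and $u$ we set
\[
w_n=(u_n-u)/\veps_n\,.
\]
Let $1\le q<\infty$. If $w_n(t,\cdot)$ converges in $L^q_{\rm loc}(\real)$ to a
limit which does not depend on the variation, this limit is called the
\textbf{Hadamard derivative} $S_t'(U;h)$.
\end{definition}

Variations exist in every direction once $M$ exceeds the Lipschitz constant of
$U$. As usual, $S_t'(U;h)$ is called a \textbf{Bouligand derivative} if
\[
S_t(U+h)-S_tU-S_t'(U;h)=o(\|h\|)\,,
\]
and a family of bounded linear operators $G(U)$ is called a
\textbf{Newton derivative} if
\[
S_t(U+h)-S_tU-G(U+h)h=o(\|h\|)\,.
\]
In both cases $U$ and $U+h$ belong to $X_M$. The norms are specified in Theorem
\ref{nb.main}.

\section{The order of the states}

For $k\neq0$, the tangent to the graph of $f$ at $k$ meets the graph in exactly
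one further point, whose abscissa we call $Tk$. We set $T0=0$ and
$k^\natural=T^{-1}k$. Let $R(k)$ be the closed interval with end points $k$ and
$k^\natural$, and write
\[
j\preceq k\quad\Leftrightarrow\quad j\in R(k)\,.
\]
For the cubic flux, $Tk=-2k$. We denote the slope of the chord between $k$ and
$j$ by $\sigma(k,j)$.

\begin{lemma}\label{or.1}
(i) $T$ is a decreasing homeomorphism of $\real$, and $f'(Tk)>f'(k)$ for
$k\neq0$. If $k>0$, the graph of $f$ lies above its tangent at $k$ on
$[Tk,\infty)$.
\hfill\\
(ii) The relation $\preceq$ is a closed partial order. If $j\preceq k$ and
$j\neq k$, then $f'(j)<f'(k)$.
\hfill\\
(iii) A jump from the left state $k$ to the right state $j\neq k$ satisfies the
entropy condition if and only if $j\preceq k$. In this case
$f'(j)\le\sigma(k,j)<f'(k)$.
\hfill\\
(iv) If $k\preceq j\preceq Tk$, then $j\in\{k,Tk\}$.
\end{lemma}

\begin{proof}
For $k>0$ let $g(j)=f(j)-f(k)-f'(k)(j-k)$. This function is positive on
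$[0,\infty)\setminus\{k\}$, concave on $(-\infty,0]$, and tends to $-\infty$ as
$j\to-\infty$. So it has exactly one negative zero $Tk$, and $g'(Tk)>0$. The
implicit function theorem shows that $T$ is continuous and strictly decreasing.
The case $k<0$ is symmetric. Since $Tk\to0$ as $k\to0$ and $|Tk|\to\infty$ as
$|k|\to\infty$, (i) follows.

By (i), $f'(k^{\natural\natural})\le f'(k^\natural)\le f'(k)$, so
$k^{\natural\natural}$ lies between $0$ and $k$. Hence $j\preceq k$ implies
$R(j)\subset R(k)$. The maximum of $f'$ on $R(k)$ is attained only at $k$. This
gives (ii).

The slope $\sigma(k,j)$ decreases strictly from $f'(k)$ as $j$ moves from $k$
to $k^\natural$, increases afterwards, and exceeds $f'(k)$ on the other side of
$k$. Oleinik's condition requires $\sigma(k,j)\le\sigma(k,m)$ for all $m$
between $k$ and $j$. This gives (iii).

For (iv) let $k<0$, so that $j\in[k,Tk]$. Then $k\in R(j)$ forces $j=k$ if
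$j\le0$, and $j=Tk$ if $j>0$. The case $k>0$ is symmetric.
\end{proof}

On compact sets not containing $0$, the difference $f'(Tk)-f'(k)$ has a
positive lower bound. Therefore the \textbf{depth}
\[
N(k)=\min\{N\ge0:|T^Nk|>M\}
\]
is finite for $k\neq0$. If $0<|k|\le M$, and if $m$ has the sign of $k$ and
$|m|\ge|k|$, then
\begin{equation}\label{depth}
N(Tm)<N(k)\,.
\end{equation}
This is what makes the compositions below finite.

\section{A one-sided estimate}

We show that, for $t>0$, the function $p(t,\cdot)$ is almost decreasing with
respect to $\preceq$ on short intervals, uniformly in the data.

\textbf{Front tracking.}
For small $\delta>0$ consider the grid of all $k$ with
$f'(k)\in\{\delta,2\delta,\dots\}$, and let $f^\delta$ be the piecewise linear
interpolant of $f$. Every grid point $k$ is nonzero. It has an inner neighbour,
in the direction of the origin, and an outer one. The slopes $\lambda^-(k)$ and
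$\lambda^+(k)$ of the chords to these neighbours satisfy
\[
f'(k)-\delta<\lambda^-(k)<f'(k)<\lambda^+(k)<f'(k)+\delta\,.
\]

For a grid point $a$, let $a^*$ be the grid point $b\neq a$ which minimizes
$\sigma(a,b)$; if there are two, we take the one farther from $a$. It is
adjacent to $a^\natural$, its sign is opposite to that of $a$, and
$f'(a^*)\le f'(a)$. Moreover $a\mapsto a^*$ is nonincreasing, because a chord
from $a$ across the origin which does not cross the graph keeps this property
when $a$ moves outward. Let $R^\delta(a)$ be the closed interval between $a$
and $a^*$. As in Lemma \ref{or.1},
\begin{equation}\label{ft.trans}
b\in R^\delta(a)\quad\Rightarrow\quad R^\delta(b)\subset R^\delta(a)
\end{equation}
for grid points $a,b$.

A \textbf{front tracking solution} is the entropy solution for the flux
$f^\delta$ whose initial value is a step function with grid values in
$[-M-1,M+1]$. It is piecewise constant, with finitely many fronts and
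collisions. Every solution $u$ is the locally uniform limit, as $\delta\to0$,
of the primitives of front tracking solutions $p^\delta$ which satisfy
$p^\delta(t,\cdot)\to p(t,\cdot)$ in $L^1_{\rm loc}$ for all $t$; see
\cite{Da72,HR,KR}.

A front $(a,b)$ is either a \emph{shock}, $b\in R^\delta(a)$, or a
\emph{rarefaction front}, $b$ being the outer neighbour of $a$. Thus
\begin{equation}\label{ft.speed}
\sigma(a,b)\le\lambda^+(a)\,,\qquad\sigma(a,b)\ge\lambda^-(b)\,.
\end{equation}
If $b$ lies beyond $a^*$, the Riemann problem $(a,b)$ is solved by the shock
$(a,a^*)$ followed by rarefaction fronts from $a^*$ to $b$.

\begin{lemma}\label{ft.coll}
Let $a$ and $b$ be the states to the left and to the right of a collision from
which more than one front emerges, and let $\hat a$ be the outer neighbour of
$a$. Then $b$ lies beyond $a^*$, but not beyond $\hat a^*$. In particular, as
$\delta\to0$, both $b$ and the new states differ from $a^\natural$ by $o(1)$,
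uniformly in $a$.
\end{lemma}

\begin{proof}
The speeds of the incoming fronts decrease strictly from left to right.
Consider a shock $(c,d)$ followed by a slower front $(d,e)$. We have $e\neq c$,
since the speeds differ. Also $e\in R^\delta(c)$. For a shock $(d,e)$ this is
\eqref{ft.trans}. For a rarefaction front it could fail only if $d=c^*$, but
then that front would be the faster one. Finally, the identity
\[
(c-e)\big(\sigma(c,e)-\sigma(d,e)\big)=(c-d)\big(\sigma(c,d)-\sigma(d,e)\big)
\]
shows that $\sigma(c,e)>\sigma(d,e)$. By induction, an incoming shock and all
incoming fronts to its right combine into a single shock.

Hence the leftmost incoming front is the rarefaction front $(a,\hat a)$. The
next one is slower, so it is a shock, and
$b\in R^\delta(\hat a)\setminus\{\hat a\}$. As more than one front emerges,
$b\notin R^\delta(a)$.
\end{proof}

\textbf{Paths.}
We follow an interval on which a front tracking solution is constant backward
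in time. If it was created between two fronts emerging from a collision, we
continue with the interval to the right of that collision. By \eqref{ft.speed},
starting from any point of the closed interval we find a Lipschitz curve
$\zeta$ which stays in the closed intervals visited and satisfies
\[
|\zeta'-f'(\pi)|\le\delta\,,
\]
where $\pi(s)$ is the state of the interval at time $s$. Indeed, we move with
speed $f'(\pi)$ and slide along an end point when necessary. If an interval
results from the merging of two intervals with equal states, we continue with
one which contains the point. We call $(\zeta,\pi)$ a \textbf{path}, and $\pi$
its level.

By Lemma \ref{ft.coll}, $\pi$ keeps its sign, and backward in time $|\pi|$
increases in steps of size $o(1)$. At each step, the state to the left of the
collision is $T\pi+o(1)$. Two paths keep their order as long as their levels
differ.

Consider a sequence of front tracking solutions with $\delta_n\to0$, and
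numbers $k,l$ of equal sign with $0<|k|<|l|$. In the following two notions all
times are bounded away from $0$, and we may pass to subsequences.
\begin{itemize}
\item The pair $(k,l)$ is \emph{steep} if at times $t_n$ there are states
$k_n\to k$ and $l_n\to l$, the first to the left of the second, whose distance
in $x$ tends to $0$.
\item The pair $(k,l)$ is \emph{fast} if there are paths whose levels $\pi_n$
have the sign of $k$, and times $s_n<t_n$ with $t_n-s_n\to0$, such that
$\limsup|\pi_n(t_n)|\le|k|$ and $\liminf|\pi_n(s_n)|\ge|l|$.
\end{itemize}

\begin{lemma}\label{ft.fast}
No pair is steep or fast.
\end{lemma}

\begin{proof}
Let $(k,l)$ be steep, and let $m$ lie strictly between $k$ and $l$. Start paths
in the two states. The right one has speed at least $f'(l)-o(1)$. As long as
the level of the left one has modulus below $|m|$, its speed is at most
$f'(m)+o(1)$ and the order is kept. This can last only for a time $o(1)$. So
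$(k,m)$ is fast.

Now let $(k,l)$ be fast. After shrinking the pair, we may assume that the paths
pass through collisions at times $s_n<t_n$, $t_n-s_n\to0$, whose left states
tend to $Tl$ and $Tk$, respectively. Start a second path in the left state of
the later collision. Its level has the opposite sign, so it stays to the left
of the first path. Just after the time $s_n$ it therefore lies in the left
interval of the earlier collision or further to the left, at a distance $o(1)$.
Let $j$ be a limit of its levels at that time. If $|j|>|Tk|$, then $(Tk,j)$ is
fast. Otherwise $j=Tk$ and $(Tk,Tl)$ is steep. In both cases there is a fast
pair with first entry $Tk$.

Repeating this step, we obtain fast pairs along whose first entries $f'$
increases by at least a fixed amount each time. This is impossible, as the
states are bounded.
\end{proof}

\begin{proposition}\label{os.main}
For every solution and every $t>0$, the one-sided limits $p(t,x\pm)$ exist and
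satisfy $p(t,x+)\preceq p(t,x-)$. For all $t_0,\eta>0$ there is $r>0$ such that
\begin{equation}\label{os}
\dist\big(p(t,y\pm),R(p(t,x\pm))\big)\le\eta
\qquad\text{if } t\ge t_0\,,\ 0<y-x\le r\,,
\end{equation}
for any choice of the signs, for all solutions, and for all front tracking
solutions with $\delta\le r$.
\end{proposition}

\begin{proof}
Assume that \eqref{os} fails for front tracking. Then we find $\delta_n\to0$
and states $k_n\to k$, $l_n\to l\notin R(k)$, in this order and at a distance
$o(1)$, at times $t_n\ge t_0$. We may assume that no collision occurs at these
times. Choose $m_1,m_2,m_3$ strictly between $R(k)$ and $l$, with increasing
modulus.

Moving to the right from $k_n$, let $j_{n,i}$ be the first state with
$m_i\in R^{\delta_n}(j_{n,i})$. By \eqref{ft.trans}, it is reached through a
rarefaction front. So, along a subsequence, $j_{n,i}\to j_i$, where $m_i$ is an
end point of $R(j_i)$. This means $j_i=m_i$ or $j_i=Tm_i$. The states $j_{n,i}$
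occur in the order of $i$, and the same alternative holds for two of the three
indices. These two give a steep pair, contrary to Lemma \ref{ft.fast}.

In the limit, every solution satisfies the estimate for all $x,y$ in a set of
full measure. Any two limit values of $p(t,y)$, as $y\downarrow x$ within this
set, precede each other, so they are equal. The same holds for $y\uparrow x$.
The remaining assertions follow by passing to the limit.
\end{proof}

We call $p(t,x\pm)$ the \textbf{traces} at $(t,x)$, and set
\[
K(t,x)=\{k:p(t,x+)\preceq k\preceq p(t,x-)\}\,.
\]
The point $(t,x)$ is \textbf{regular} if its traces are equal. For fixed $t$
this holds for all but countably many $x$. It is a \textbf{contact point} if
$p(t,x-)=Tp(t,x+)\neq0$. By Lemma \ref{or.1}, at regular points and at contact
points $K(t,x)$ consists of the traces only.

\begin{lemma}\label{os.lim}
Let $u_n$ be solutions, or primitives of front tracking solutions with
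$\delta_n\to0$, which converge locally uniformly to a solution $u$. Let
$(t_n,x_n)\to(t,x)$, $t>0$, and let $k_n\to k$ be traces of $p_n$ at
$(t_n,x_n)$. Then $k\in K(t,x)$.
\end{lemma}

\begin{proof}
Let $\eta>0$. By Lemma \ref{or.1}(ii) and compactness there is $c>0$ such that
$f'(l)\le f'(j)-c$ whenever $|l-j|\ge\eta$ and $\dist(l,R(j))\le c$. By
\eqref{os}, the number of consecutive oscillations of $p_n(t_n,\cdot)$ of size
$\eta$ on a bounded interval is therefore bounded as $n\to\infty$. So these
functions are precompact in $L^1_{\rm loc}$. They converge weakly to
$p(t,\cdot)$, hence almost everywhere along a subsequence. Now apply \eqref{os}
to $x_n$ and a point of convergence on either side of $x$, let $n\to\infty$,
and let that point tend to $x$.
\end{proof}

\section{Backward characteristics}

Along a Lipschitz curve $\chi$, every solution satisfies
\begin{equation}\label{curve}
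\frac{d}{ds}u(s,\chi(s))=j\chi'(s)-f(j)\,,\qquad j=p(s,\chi(s)+)\,,
\end{equation}
for almost all $s$. Indeed, for almost all $y>0$ the chain rule gives the
integrated form of \eqref{curve} along $\chi+y$, and we may let $y\downarrow0$
by dominated convergence.

\begin{definition}\label{ch.def}
A \textbf{characteristic} of $u$ which ends at $(t,x)$ with level $k$ is a pair
of continuous functions $(\zeta,\pi)$ on $(0,t]$ such that
\begin{itemize}
\item[(a)] $\zeta(t)=x$, $\pi(t)=k$, $\zeta'=f'(\pi)$, and $|\pi|$ is
nonincreasing;
\item[(b)] $p(s,\zeta(s)+)=\pi(s)$ and $p(s,\zeta(s)-)\in\{\pi(s),T\pi(s)\}$
for $0<s<t$;
\item[(c)] $p(s,\zeta(s)-)=T\pi(s)$ if $0<s<t$ and $\pi$ is not constant near
$s$.
\end{itemize}
\end{definition}

The level $\pi$ does not change its sign, and $\zeta$ and $\pi$ extend
continuously to $s=0$. By (b), two characteristics which meet at a positive
time before both of their ends have equal levels there. In particular,
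characteristics with levels of opposite sign do not meet at such times.

The next result plays the role of the upper semicontinuity of the set of
maximizers in \cite{Br}.

\begin{proposition}\label{ch.usc}
(i) For every trace $k$ at $(t,x)$, $t>0$, there is a characteristic which ends
at $(t,x)$ with level $k$.
\hfill\\
(ii) Let solutions $u_n$ converge locally uniformly to $u$, and let
$(\zeta_n,\pi_n)$ be characteristics of $u_n$ which end at
$(t_n,x_n)\to(t,x)$, $t>0$. Then a subsequence converges to a characteristic of
$u$ ending at $(t,x)$. The convergence is uniform for $\zeta_n$, and locally
uniform on $(0,t]$ for $\pi_n$.
\end{proposition}

In (ii), $\zeta_n$ and $\pi_n$ are continued as constants beyond $t_n$.

\begin{proof}
For (i), approximate $u$ by front tracking, and start paths $(\zeta_n,\pi_n)$
at points $(t,x_n)\to(t,x)$ with states tending to $k$. As no pair is fast, a
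subsequence converges as in (ii) to a continuous pair $(\zeta,\pi)$ which
satisfies (a). By Lemma \ref{os.lim} we have $\pi(s)\in K(s,\zeta(s))$, and
$T\pi(s)\in K(s,\zeta(s))$ if $\pi$ is not constant near $s$. Moreover, passing
to the limit in the corresponding identity for the paths,
\begin{equation}\label{action}
\frac{d}{ds}u(s,\zeta(s))=\pi f'(\pi)-f(\pi)\,.
\end{equation}

It remains to prove (b), since (c) then follows. Let $0<s<t$, let $k_-$ and
$k_+$ be the left and the right trace at $(s,\zeta(s))$, and let $m=\pi(s)$. If
$k_-=k_+$, both are equal to $m$. Otherwise the solutions
\[
(\tau,y)\mapsto\big(u(s+r\tau,\zeta(s)+ry)-u(s,\zeta(s))\big)/r
\]
converge, as $r\downarrow0$, to the solution with a single shock $(k_-,k_+)$ of
speed $\sigma=\sigma(k_-,k_+)>0$. The rescaled points $(s+r,\zeta(s+r))$ tend
to $(1,f'(m))$. If $f'(m)<\sigma$, Lemma \ref{os.lim} gives $m=k_-$. If
$f'(m)>\sigma$, it gives $m=k_+$. Both cases contradict Lemma \ref{or.1}(iii).
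So $f'(m)=\sigma$, and \eqref{action} yields
\[
m\sigma-f(m)=k_\pm\sigma-f(k_\pm)\,.
\]
Hence the tangent at $m$ meets the graph at $k_-$ and at $k_+$. This means
$k_+=m$ and $k_-=Tm$.

For (ii), the same argument applies once we know that no pair is fast for the
characteristics of the $u_n$. Assume that $(k,l)$ is fast. After shrinking the
pair, we find times $s_n<s_n'$ with $s_n'-s_n\to0$ at which $\zeta_n$ passes
through contact points with left traces $Tl$ and $Tk$, respectively. By (i), a
characteristic with level $Tk$ ends at the later point. It is faster than
$\zeta_n$ there and does not meet $\zeta_n$ at earlier positive times. So at
time $s_n$ it lies strictly to the left of $\zeta_n$, at a distance $o(1)$. By
\eqref{os}, its level then has modulus at least $|Tl|-o(1)$. Thus $(Tk,Tl)$ is
fast, and repetition leads to a contradiction as before.
\end{proof}

The pointwise minimum and maximum of two characteristics with the same end
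point and level are again characteristics, because the levels agree wherever
the curves meet. By Proposition \ref{ch.usc}(ii), $\int_0^t\zeta\,ds$ attains
its extrema among such characteristics. So there is a \textbf{leftmost} and a
\textbf{rightmost} one.

\begin{lemma}\label{ch.zero}
Let $(t,x)$ be regular with $p(t,x)=0$. Then all points $(s,x)$, $0<s\le t$,
are regular with $p(s,x)=0$, and $u(s,x)=U(x)$.
\end{lemma}

\begin{proof}
Let $(\zeta,\pi)$ be the leftmost characteristic ending at $(t,x)$ with level
$0$. It suffices to show that $\pi\equiv0$. Otherwise, by decreasing $t$, we
may assume that $\pi(s)\neq0$ for $s<t$. Then $\zeta$ passes through contact
points at times $s_i\uparrow t$. Let $\chi_i$ be characteristics ending at
these points with the levels $T\pi(s_i)\to0$. We have $\chi_i<\zeta$ on
$(0,s_i)$. For $i>1$ it follows that $\chi_i(s_1)<\chi_1(s_1)$, so we may
replace $\chi_i$ by $\min\{\chi_i,\chi_1\}$ on $(0,s_1]$. A limit of the
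$\chi_i$ is a characteristic which ends at $(t,x)$ with level $0$ and lies
strictly to the left of $\zeta$ on $(0,s_1)$. This is a contradiction.
\end{proof}

\textbf{The left side of a contact point.}
Let $z=(s,y)$ be a contact point with left trace $\theta$, and set
\[
\Gamma_z(\tau)=y-(s-\tau)f'(\theta)\,.
\]
We call $\tau\in(0,s)$ \textbf{admissible} for $z$ if all points
$(\tau',\Gamma_z(\tau'))$, $\tau\le\tau'<s$, are regular with value $\theta$.

\begin{lemma}\label{ch.left}
(i) All $\tau<s$ sufficiently close to $s$ are admissible for $z$.
\hfill\\
(ii) Let $\tau$ be admissible for $z$. Let solutions $u_n$ converge locally
uniformly to $u$, and let $\theta_n\to\theta$ be traces of $p_n$ at points
$(s_n,y_n)\to z$. Then, for large $n$, every characteristic of $u_n$ which ends
at $(s_n,y_n)$ with level $\theta_n$ is, on $[\tau,s_n)$, a straight line of
regular points with value $\theta_n$.
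\end{lemma}

\begin{proof}
(i) Take a characteristic ending at $z$ with level $\theta$. Its contact points
cannot accumulate at $z$, by Lemma \ref{os.lim} and because
$T\theta\notin K(z)=\{\theta,\theta^\natural\}$. So its level is constant near
$s$.

(ii) Otherwise, for infinitely many $n$, such a characteristic has contact
points in $[\tau,s_n)$. After the supremum of their times it is straight with
level $\theta_n$. By Lemma \ref{os.lim}, $T\theta$ then belongs to $K$ at some
point of the closed segment from $(\tau,\Gamma_z(\tau))$ to $z$. But
$K\subset\{\theta,\theta^\natural\}$ on this segment.
\end{proof}

\section{An inequality along characteristics}

With a characteristic $(\zeta,\pi)$ which ends at time $t$ with level $k\neq0$
we associate the weight
\begin{equation}\label{weight}
E(s)=\exp\Big(-\Big|\int_k^{\pi(s)}\frac{dm}{Tm-m}\Big|\Big)\,,
\qquad0\le s\le t\,.
\end{equation}
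It is continuous and nondecreasing, and $E(t)=1$. The measure $dE$ is carried
by the set
\[
C=\{s\in(0,t):(s,\zeta(s))\text{ is a contact point}\}\,,
\]
and its image under $\pi$ is absolutely continuous. If the end point is
regular, then $C$ is closed in $(0,t]$ by Lemma \ref{os.lim}.

Throughout this section, $v_n$ and $\tilde v_n$ are solutions which converge
locally uniformly to $u$. We assume that $\veps_n\downarrow0$ and that
\[
w_n=(\tilde v_n-v_n)/\veps_n
\]
satisfies $w_n(0,\cdot)\to h$ locally uniformly. By \eqref{comp}, the $w_n$ are
locally uniformly bounded. The lower limit
\[
\wl(\tau,y)=\inf\{\liminf w_n(\tau,y_n):y_n\to y\}
\]
is lower semicontinuous in $y$. For a contact point $z$ of $u$ we set
\[
\wl^-(z)=\sup\{\wl(\tau,\Gamma_z(\tau)):
\tau\text{ rational and admissible for }z\}\,.
\]
By Lemma \ref{ch.left}(ii) with $u_n=u$, an admissible time remains admissible
for nearby contact points on a given characteristic. Therefore
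$s\mapsto\wl^-(s,\zeta(s))$ is lower semicontinuous on $C$.

\begin{lemma}\label{in.left}
Let $z$ be a contact point of $u$ with left trace $\theta>0$. Let
$(s_n,y_n)\to z$ and $\xi_n\to\xi\in\real$. Assume that $(\tilde v_n)_x$ has
traces $\theta_n\to\theta$ at the points $(s_n,y_n+\veps_n\xi_n)$. Then
\[
\liminf\frac{\tilde v_n(s_n,y_n+\veps_n\xi_n)-v_n(s_n,y_n)}{\veps_n}
\ge\wl^-(z)+\theta\xi\,.
\]
\end{lemma}

\begin{proof}
Let $\tau$ be admissible for $z$, and set
\[
y_n'=y_n-(s_n-\tau)f'(\theta_n)\,,\qquad
L_n=(s_n-\tau)\big(\theta_nf'(\theta_n)-f(\theta_n)\big)\,.
\]
By Lemma \ref{ch.left}(ii) and \eqref{curve},
\[
\tilde v_n(s_n,y_n+\veps_n\xi_n)=\tilde v_n(\tau,y_n'+\veps_n\xi_n)+L_n\,.
\]
On the segment from $(\tau,y_n')$ to $(s_n,y_n)$, the traces $j$ of $(v_n)_x$
are close to $\theta$ or to $\theta^\natural$ by Lemma \ref{os.lim}. So they
exceed $T\theta_n$, and Lemma \ref{or.1}(i) gives
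$jf'(\theta_n)-f(j)\le\theta_nf'(\theta_n)-f(\theta_n)$. By \eqref{curve},
\[
v_n(s_n,y_n)\le v_n(\tau,y_n')+L_n\,.
\]
Since $(\tau,\Gamma_z(\tau))$ is regular with value $\theta$, Lemma
\ref{os.lim} also gives
\[
v_n(\tau,y_n'+\veps_n\xi_n)-v_n(\tau,y_n')=\veps_n(\theta\xi+o(1))\,.
\]
Hence the quotient in the assertion is at least
$w_n(\tau,y_n'+\veps_n\xi_n)+\theta\xi-o(1)$.
\end{proof}

\begin{proposition}\label{in.main}
Let $(t,x)$ be a regular point of $u$ with value $k<0$. Let $(\zeta_n,\pi_n)$
be characteristics of $v_n$ which end at $(t,x_n)$, $x_n\to x$, and converge to
$(\zeta,\pi)$ as in Proposition \ref{ch.usc}. Then
\begin{equation}\label{in.1}
\liminf w_n(t,x_n)\ge E(0)h(\zeta(0))+\int_C\wl^-(s,\zeta(s))\,dE(s)\,.
\end{equation}
\end{proposition}

\begin{proof}
We compare $v_n$ on $\zeta_n$ with $\tilde v_n$ on a shifted curve. Their
difference is bounded below by a cumulated minimum, and the shift is chosen so
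that all terms in this minimum are nearly equal.

\emph{Step 1: the shift.}
Fix $s_0\in(0,t)$ and $\eta>0$, and write $\theta=T\pi$. On $[s_0,t]$ we have
$\pi<0<\theta$, and $\pi$ is nondecreasing. Let $g\in C[s_0,t]$ satisfy
$g(s)\le\wl^-(s,\zeta(s))$ on $C\cap[s_0,t]$, and set
\[
h_0=\min\{h(y):|y-\zeta(s_0)|\le\Lambda s_0\}\,.
\]
Define $W_0$ by
\[
E(s)W_0(s)=E(s_0)h_0+\int_{s_0}^sg\,dE\,.
\]
Since $dE=E\,d\pi/(\theta-\pi)$, we have $dW_0=-\xi_0\,d\pi$ with the
continuous function $\xi_0=(W_0-g)/(\theta-\pi)$. As $d\pi$ has no atoms, we
can choose $\xi\in C^1[s_0,t]$ with
\[
\xi\ge\xi_0\,,\qquad\xi(s_0)\ge0\,,\qquad\int_{s_0}^t(\xi-\xi_0)\,d\pi\le\eta\,.
\]
We set $W(s)=h_0-\int_{s_0}^s\xi\,d\pi$ and $c=W+\pi\xi$. Then
$W_0-\eta\le W\le W_0$, and
\begin{equation}\label{in.2}
c'=\pi\xi'\,,\qquad c\le W_0+\pi\xi\le g+\theta\xi\,.
\end{equation}

\emph{Step 2: the difference.}
Let $\chi_n=\zeta_n+\veps_n\xi$ and
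\[
D_n(s)=\frac{\tilde v_n(s,\chi_n(s))-v_n(s,\zeta_n(s))}{\veps_n}\,.
\]
Near $(s_0,\zeta(s_0))$, the traces of $(v_n)_x$ are at least $\pi(s_0)-o(1)$
by Lemma \ref{os.lim}. Since $\xi(s_0)\ge0$, it follows from \eqref{comp} that
\begin{equation}\label{in.3}
\liminf D_n(s_0)\ge h_0+\pi(s_0)\xi(s_0)=c(s_0)\,.
\end{equation}

Let $A_n$ be the set of $s\in[s_0,t]$ for which the right trace of
$(\tilde v_n)_x$ at $(s,\chi_n(s))$ is positive. The function
\[
L(\lambda)=\min_{j\le0}\,(j\lambda-f(j))
\]
is continuously differentiable for $\lambda>0$. For $m<0$ it satisfies
$L(f'(m))=mf'(m)-f(m)$ and $L'(f'(m))=m$. By \eqref{curve}, almost everywhere
outside $A_n$ we therefore have
\begin{equation}\label{in.4}
D_n'\ge\frac{L(f'(\pi_n)+\veps_n\xi')-L(f'(\pi_n))}{\veps_n}
=\pi\xi'+o(1)=c'+o(1)\,,
\end{equation}
where $o(1)$ is uniform in $s$.

\emph{Step 3: the last time in $A_n$.}
If $A_n$ is empty, let $s_n=s_0$. Otherwise choose $s_n\in A_n$ with
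$\sup A_n-s_n\le\veps_n^2$. The Lipschitz constant of $D_n$ is $O(1/\veps_n)$,
so \eqref{in.4} gives
\[
D_n(t)-c(t)\ge D_n(s_n)-c(s_n)-o(1)\,.
\]
Along a subsequence with empty $A_n$, the right side has a nonnegative lower
limit by \eqref{in.3}. Consider a subsequence with $s_n\in A_n$ and $s_n\to s$.
Every limit of the positive traces at $(s_n,\chi_n(s_n))$ belongs to
$K(s,\zeta(s))$ and differs from $\pi(s)$. Hence $s\in C$, and these traces
tend to $\theta(s)$. Lemma \ref{in.left} and \eqref{in.2} yield
\[
\liminf D_n(s_n)\ge g(s)+\theta(s)\xi(s)\ge c(s)\,.
\]
Altogether, $\liminf D_n(t)\ge c(t)=W(t)+k\xi(t)$.

\emph{Step 4: conclusion.}
As $(t,x)$ is regular, $D_n(t)=w_n(t,x_n)+k\xi(t)+o(1)$. Thus
\[
\liminf w_n(t,x_n)\ge W(t)\ge E(s_0)h_0+\int_{s_0}^tg\,dE-\eta\,.
\]
We let $\eta\to0$. Next we let $g$ increase to the bounded lower semicontinuous
function $\wl^-(s,\zeta(s))$ on the compact set $C\cap[s_0,t]$. Finally we let
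$s_0\to0$.
\end{proof}

The substitution of $-u$ for $u$ and of $-f(-k)$ for $f(k)$ preserves
Assumption \ref{ass}. So for $k>0$ the reverse of \eqref{in.1} holds, with
upper limits in place of lower limits.

\section{Directional derivative of the solution operator}

We now fix a variation of $U$ in the direction $h$, and use the notation of
Definition \ref{def.var}. The right side of \eqref{in.1} contains lower limits.
The next lemma allows us to replace them by limits.

\begin{lemma}\label{dd.equi}
Every subsequence has a further subsequence with the following property. For
each rational $\tau>0$ there is a countable set $Y_\tau$ such that
\[
w_n(\tau,y_n)-w_n(\tau,y)\to0\qquad\text{whenever }y_n\to y\notin Y_\tau\,.
\]
\end{lemma}

\begin{proof}
Choose $h^i\in C_c^\infty(\real)$ with $h^i\to h$ locally uniformly, and let
$w_n^i$ be the difference quotients for the data $U+\veps_nh^i$. By
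\eqref{lone}, the measures $|\partial_xw_n^i(\tau,\cdot)|$ are bounded
uniformly in $n$. We pass to a subsequence along which they converge in the
weak star sense for all $i$ and all rational $\tau$. Let $Y_\tau$ be the set of
the atoms of the limits. Then every $w_n^i$ has the asserted property. By
\eqref{comp}, $\limsup_n\sup|w_n-w_n^i|$, the supremum being taken over a
compact set, tends to $0$ as $i\to\infty$.
\end{proof}

\begin{theorem}\label{dd.main}
Let Assumption \ref{ass} hold, and let $U\in X_M$, $h\in C(\real)$ and $t>0$.
\hfill\\
(i) At every regular point $(t,x)$ with value $k\neq0$, the limit
$w(t,x)=\lim w_n(t,x)$ exists and does not depend on the variation. It is given
by
\begin{equation}\label{dd.1}
w(t,x)=\begin{cases}\max J(\zeta,\pi)\,,&k<0\,,\\
\min J(\zeta,\pi)\,,&k>0\,,\end{cases}
\end{equation}
where $(\zeta,\pi)$ ranges over the characteristics of $u$ ending at $(t,x)$
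with level $k$, and
\begin{equation}\label{dd.2}
J(\zeta,\pi)=E(0)h(\zeta(0))+\int_Cw^-(s,\zeta(s))\,dE(s)\,.
\end{equation}
Here $w^-(z)=w(\tau,\Gamma_z(\tau))$ for any time $\tau$ admissible for $z$.
The recursion terminates after at most $N(k)$ steps.
\hfill\\
(ii) Set $w(t,x)=h(x)$ at the regular points with value $0$. Then
$w_n(t,\cdot)\to w(t,\cdot)$ in $L^q_{\rm loc}(\real)$ for every $q<\infty$.
Thus $S_t$ is Hadamard differentiable at $U$, and $S_t'(U;h)=w(t,\cdot)$.
\end{theorem}

\begin{proof}
(i) We use induction on the depth $N(k)$, for all $t$ simultaneously. The
assertion is empty for depth $0$. Let $z=(s,\zeta(s))$ be a contact point on a
characteristic which ends with level $k$. By \eqref{depth}, the induction
hypothesis applies at the points $(\tau,\Gamma_z(\tau))$ with $\tau$
admissible. By Lemma \ref{ch.left}(ii), the characteristics ending at any two
of these points differ only by a straight piece. So \eqref{dd.1} shows that
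$w^-(z)$ is well defined. Locally in $s$ it is a pointwise limit of continuous
functions. Hence $J$ is well defined, and it does not depend on the variation.

It suffices to prove \eqref{dd.1} along a subsequence as in Lemma
\ref{dd.equi}, and by symmetry we may assume $k<0$. If
$\Gamma_z(\tau)\notin Y_\tau$, then the lower and the upper limit of $w_n$ at
$(\tau,\Gamma_z(\tau))$ are both equal to $w^-(z)$. If
$\Gamma_z(\tau)\in Y_\tau$ for some rational admissible $\tau$, then $T\pi(s)$
belongs to the countable set
\[
\{p(\tau,y+):\tau\text{ rational},\ y\in Y_\tau\}\,.
\]
This happens only on a null set for $dE$.

We now apply Proposition \ref{in.main} twice. First take $v_n=u$,
$\tilde v_n=u_n$, and any fixed characteristic of $u$ ending at $(t,x)$. This
gives
\begin{equation}\label{dd.low}
\liminf w_n(t,x)\ge J(\zeta,\pi)\,.
\end{equation}
Next take $v_n=u_n$, $\tilde v_n=u$, and characteristics of $u_n$ which end at
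$(t,x_n)$, $x_n\to x$, with traces of $p_n$ as levels. These levels tend to
$k$. Along every subsequence for which the characteristics converge, the limit
$(\bar\zeta,\bar\pi)$ is a characteristic of $u$, and
\begin{equation}\label{dd.up}
\limsup w_n(t,x_n)\le J(\bar\zeta,\bar\pi)\,.
\end{equation}
Such subsequences exist within any subsequence, by Proposition \ref{ch.usc}.
For $x_n=x$, the two inequalities show that the limit exists, that the maximum
is attained, and that \eqref{dd.1} holds.

(ii) Let $Z$ be the set of all $x$ for which $(t,x)$ is regular with value $0$.
The $w_n$ are locally uniformly bounded. In view of (i), it is therefore enough
to show that $w_n(t,\cdot)\to h$ in $L^1(Z')$ for every compact $Z'\subset Z$.
By \eqref{comp} we may assume that $h\in C_c^\infty(\real)$ and
$U_n=U+\veps_nh$, with $M$ increased by one. By Lemma \ref{ch.zero}, $p=0$ on
$(0,t]\times Z'$, and
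\[
w_n(t,x)-h(x)=-\frac1{\veps_n}\int_0^tf(p_n(s,x))\,ds
\qquad\text{for almost all }x\in Z'\,.
\]
We have $|f(p_n)|\le\Lambda|p_n|$. For $s_0>0$, Lemma \ref{os.lim} shows that
$p_n\to0$ uniformly on $[s_0,t]\times Z'$, so $|f(p_n)|\le o(1)|p_n|$ there.
With \eqref{lone} we obtain
\[
\int_{Z'}|w_n(t,x)-h(x)|\,dx\le(\Lambda s_0+o(1))\,\|h'\|_{L^1}\,.
\]
As $s_0$ is arbitrary, the assertion follows.
\end{proof}

If all states are positive, there are no contact points, and \eqref{dd.1}
reduces to the known formula $w(t,x)=h(x-tf'(k))$ of the convex case. In
general the maximum in \eqref{dd.1} cannot be dispensed with.

\begin{example}\label{dd.ex}{\rm
Let $f(p)=p^3/3$, so that $E(s)=(k/\pi(s))^{1/3}$. Let $U(-1)=0$, and let $p_0$
take the values $0$, $2$, $-1$, $-\frac18$ on the four intervals into which the
points $-1$, $0$, $\frac57$ divide the line.

First omit the last jump, and call the resulting solution $\bar u$. It has a
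rarefaction wave centred at $-1$ and a contact shock
\[
\gamma(t)=t\quad(t\le\tfrac13)\,,\qquad
\gamma(t)=-1+\tfrac43(3t)^{1/4}\quad(t\ge\tfrac13)\,.
\]
For $0<m\le1$, the shock emits the state $-m$ along its tangent at time
$m^{-8/3}/3$. On this tangent,
\[
\bar u(t,x)=-mx+\tfrac13m^3t+3m^{1/3}-m\,.
\]
The state $-\frac18$ is emitted at $t_*=\frac{256}3$, along the line
$x=3+\frac t{64}$. On this line, for $t\ge t_*$, $\bar u$ agrees to first order
with
\[
\ell(t,x)=-\tfrac18x+\tfrac1{1536}t+\tfrac{11}8\,,
\]
which is the affine solution determined by $U$ on $[\frac57,\infty)$.

On $[0,t_*]$ the difference $\bar u-\ell$ decreases strictly along $\gamma$,
and it vanishes at $t_*$. To the right of $\gamma$ it decreases strictly in
$x$. Hence, for $t\le t_*$, we have $u=\bar u$ to the left of $\gamma$ and
$u=\max\{\bar u,\ell\}$ to the right. The maximum produces an admissible shock,
which reaches $\gamma$ at time $t_*$ with vanishing strength. For $t\ge t_*$,
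we have $u=\bar u$ to the left of the line $x=3+\frac t{64}$ and $u=\ell$ to
its right.

Now let $t>t_*$ and $\gamma(t)<x<3+\frac t{64}$, so that $p(t,x)=-m$ with
$0<m<\frac18$. A characteristic ending at $(t,x)$ follows a tangent back to
$\gamma$, and then follows $\gamma$. It can leave $\gamma$ only along a tangent
on which $p$ is constant, and this is possible only at time $t_*$. So there are
two characteristics, with $\zeta(0)=3$ and $\zeta(0)=0$. On the curved part of
$\gamma$ we have $w^-=h(-1)$. Consequently,
\[
w(t,x)=h(-1)+m^{1/3}\max\big\{2(h(3)-h(-1)),\ h(0)-h(-1)\big\}\,.
\]
Thus $S_t$ is not G\^ateaux differentiable at $U$ for any $t>t_*$.
\hfill$\Box$
}\end{example}

\section{Newton and Bouligand derivative of the solution operator}

We obtain a Newton derivative by selecting one characteristic at each step of
the recursion. Let $k\neq0$ be a trace at $(t,x)$, and let $(\zeta,\pi)$ be the
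rightmost characteristic which ends there with level $k$. By induction on the
depth we define probability measures on $[x-\Lambda t,x]$,
\begin{equation}\label{nb.mu}
\mu(t,x,k)=E(0)\,\delta_{\zeta(0)}+\int_C\mu(s,\zeta(s),T\pi(s))\,dE(s)\,,
\end{equation}
and we set $\mu(t,x,0)=\delta_x$.

By Proposition \ref{ch.usc}(ii), the values of the rightmost curve depend upper
semicontinuously on $(t,x,k)$. So $\zeta$, $\pi$ and $E$ are Borel functions of
$(t,x,k)$ and $s$. By induction, $\langle\mu(t,x,k),h\rangle$ is a Borel
function for every $h\in C(\real)$. For fixed $t$ and regular $(t,x)$ we set
\begin{equation}\label{nb.G}
(G(U)h)(x)=\langle\mu(t,x,p(t,x)),h\rangle\,.
\end{equation}
The operator $G(U)$ is linear, positive, and of norm one with respect to the
supremum norms.

\begin{proposition}\label{nb.conv}
Every variation of $U$ in the direction $h$ has a subsequence along which
$G(U_n)h\to S_t'(U;h)$ almost everywhere.
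\end{proposition}

\begin{proof}
We pass to a subsequence as in Lemma \ref{dd.equi}, and denote the measures
belonging to $u_n$ by $\mu_n$. We first prove the following claim by induction
on $N(k)$, for all $t$. If $(t,x)$ is regular with value $k\neq0$, if
$x_n\to x$ and $w_n(t,x_n)\to w(t,x)$, and if $k_n$ is a trace of $p_n$ at
$(t,x_n)$, then
\begin{equation}\label{nb.claim}
\langle\mu_n(t,x_n,k_n),h\rangle\to w(t,x)\,.
\end{equation}

We may assume that $k<0$, and that the rightmost characteristics
$(\zeta_n,\pi_n)$ converge to some $(\zeta,\pi)$. By \eqref{dd.up} and
\eqref{dd.1}, we have $J(\zeta,\pi)=w(t,x)$.

Fix $s_0\in(0,t)$. In \eqref{nb.mu} and in \eqref{dd.2}, the first term and the
integral over $(0,s_0]$ together contribute $E_n(s_0)h(\zeta(0))$ and
$E(s_0)h(\zeta(0))$, respectively. This holds up to errors which are small for
small $s_0$ and large $n$, because only values of $h$ near $\zeta(0)$ are
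involved. Moreover $E_n(s_0)\to E(s_0)$.

In the integrals over $[s_0,t]$ we use the level $m$ as the variable of
integration. By \eqref{weight}, the densities with respect to $dm$ are
uniformly bounded and converge almost everywhere. For all but countably many
$m$ strictly between $\pi(s_0)$ and $k$, the level $m$ is attained at unique
times $s$ by $\pi$ and $s_n$ by $\pi_n$, $n$ large, and $s_n\to s$. Let $\tau$
be rational and admissible for $z=(s,\zeta(s))$. By Lemma \ref{ch.left}(ii),
for large $n$,
\[
\mu_n(s_n,\zeta_n(s_n),Tm)=\mu_n(\tau,y_n,Tm)\,,\qquad y_n\to\Gamma_z(\tau)\,.
\]
After excluding countably many further levels we have
$\Gamma_z(\tau)\notin Y_\tau$, so that $w_n(\tau,y_n)\to w^-(z)$. The induction
hypothesis gives $\langle\mu_n(\tau,y_n,Tm),h\rangle\to w^-(z)$. By dominated
convergence, the integrals over $[s_0,t]$ converge. Letting $s_0\to0$ we arrive
at \eqref{nb.claim}.

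With $x_n=x$, this settles the regular points with nonzero value. It remains to
consider the set $Z$ from the proof of Theorem \ref{dd.main}(ii). All but
countably many $x\in Z$ are limits of points $x'\in Z$ with $x'<x$. Fix such
$x$ and $x'$, and let $s_0>0$.

The measure $\mu_n(t,x,k_n)$ either equals $\delta_x$, or it is carried by the
initial points of curves which end at $(t,x)$ and consist of finitely many
pieces of characteristics of $u_n$. Along such a curve the speed increases
backward in time. So if the curve passes through $(s,x')$, then $p_n$ has a
trace $j$ there with $f'(j)\ge(x-x')/t$. For large $n$ this is impossible if
$s\ge s_0$, by Lemmas \ref{ch.zero} and \ref{os.lim}. Hence the measure is
carried by $[x'-\Lambda s_0,x]$. As $x'$ and $s_0$ are arbitrary,
$(G(U_n)h)(x)\to h(x)$.
\end{proof}

Let $I$ be a compact interval, and let $\hat I$ be a compact interval which
contains $I+[-\Lambda t,\Lambda t]$ in its interior. On $I$, the functions
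$S_tU$, $S_t'(U;h)$ and $G(U)h$ depend only on the restrictions of $U$ and $h$
to $\hat I$. The norms of $h$ below are taken over $\hat I$.

\begin{theorem}\label{nb.main}
Let Assumption \ref{ass} hold, and let $t>0$, $0<\alpha\le1$ and
$1\le q<\infty$. For every $U\in X_M$ there is a nondecreasing function
$\rho_U$, with $\rho_U(\delta)\to0$ as $\delta\to0$, such that
\begin{align}
\|S_t(U+h)-S_tU-S_t'(U;h)\|_{L^q(I)}
&\le\rho_U(\|h\|_\infty)\,\|h\|_{C^{0,\alpha}}\,,\label{nb.1}\\
\|S_t(U+h)-S_tU-G(U+h)h\|_{L^q(I)}
&\le\rho_U(\|h\|_\infty)\,\|h\|_{C^{0,\alpha}}\label{nb.2}
\end{align}
whenever $U+h\in X_M$. The function $\rho_U$ is bounded independently of $U$.
In particular, $S_t'$ is a Bouligand derivative and $G$ is a Newton derivative
of $S_t$.
\end{theorem}

\begin{proof}
It suffices to consider $\alpha<1$. Let $\rho_U(\delta)$ be the supremum of the
two left sides, divided by $\|h\|_{C^{0,\alpha}}$, over all $h$ with
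$U+h\in X_M$ and $0<\|h\|_\infty\le\delta$. By \eqref{comp}, we have
$\rho_U\le2|I|^{1/q}$.

Assume that $\rho_U(\delta)$ does not tend to $0$. Then there are $h_n$ with
$\|h_n\|_\infty\to0$ for which one of the two quotients stays away from $0$. We
may take $h_n$ to be constant on both sides of $\hat I$. The $h_n$ have
Lipschitz constant at most $2M$, so $\veps_n=\|h_n\|_{C^{0,\alpha}}\to0$. By
the Arzel\`a--Ascoli theorem, $h_n/\veps_n\to h$ uniformly along a subsequence.
Thus $U_n=U+h_n$ is a variation in the direction $h$.

The mappings $S_t'(U;\cdot)$ and $G(U_n)$ are positively homogeneous and
nonexpansive in the supremum norm. By Theorem \ref{dd.main}, Proposition
\ref{nb.conv} and dominated convergence, the three sequences
\[
\frac{S_tU_n-S_tU}{\veps_n}\,,\qquad
\frac{S_t'(U;h_n)}{\veps_n}\,,\qquad
\frac{G(U_n)h_n}{\veps_n}
\]
converge to $S_t'(U;h)$ in $L^q(I)$ along a subsequence. This is a
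contradiction.
\end{proof}

Finally, we return to the conservation law.

\begin{corollary}\label{nb.cl}
Let Assumption \ref{ass} hold, let $t>0$, and let $p_0=U'$ with $|p_0|\le M$.
\hfill\\
(i) Let $|p_{0,n}|\le M$, $\veps_n\downarrow0$, and
$(p_{0,n}-p_0)/\veps_n\rightharpoonup h'$ weakly in $L^1_{\rm loc}(\real)$.
Then the entropy solutions satisfy
\[
\frac{p_n(t,\cdot)-p(t,\cdot)}{\veps_n}\to\partial_xS_t'(U;h)
\]
in the weak star sense of Radon measures.
\hfill\\
(ii) Let $1<r\le\infty$ and $1<q<\infty$. On the set $\{|p_0|\le M\}$, the
mapping $p_0\mapsto p(t,\cdot)$ is Bouligand and Newton differentiable from
$L^r(\hat I)$ to $W^{-1,q}(I)$.
\end{corollary}

\begin{proof}
In (i), suitably normalized primitives form a variation in the direction $h$.
By Theorem \ref{dd.main} the quotients converge as distributions, and by
\eqref{lone} they are locally bounded in $L^1$. Assertion (ii) follows from
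Theorem \ref{nb.main}, since integration maps $L^r(\hat I)$ continuously into
$C^{0,1-1/r}(\hat I)$ and differentiation maps $L^q(I)$ continuously into
$W^{-1,q}(I)$.
\end{proof}

\end{document}
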